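# U(N) Gauge Theory as a Lattice String without Folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $U(N)$ gauge theory on a $D$-dimensional lattice is written as a sum over surfaces that have no folds. The formula is exact for every $N$ and every plaquette action. The surfaces are glued along whole edges, and the Haar measure survives only as a weight attached to each site. For single-trace actions we obtain the full $1/N$ expansion, with integer site weights. For the Wilson action the sum at each genus converges absolutely, surface by surface, in a disc $|\beta|<c/\sqrt D$ that does not depend on the genus. The formula answers Kostov's question whether folded surfaces cancel. In $D=2$ they do, apart from an explicit factor at the points where sheets of opposite orientation touch. In $D\ge3$ they do not, and they leave a contact interaction that persists at $N=\infty$. As an application we show that in a four-dimensional model with plaquettes in four of the six planes the planar series terminate, and we find its genus one free energy.

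## 1. Introduction

At large distances a non-abelian gauge field is believed to be better described by strings than by gluons. Two classical observations support this. The $1/N$ expansion is ordered by the genus of a surface [2], and the strong coupling expansion on a lattice is a sum over arrangements of plaquettes [3]. One would like to combine them into a formula

$$W(C)\equiv\lim_{N\to\infty}\frac1N\langle {\rm tr}\,U(C)\rangle=\sum_{\partial S=C}\Omega(S),\tag{1.1}$$

with local weights and as few redundant terms as possible.

If the link variables are Gaussian complex matrices, (1.1) holds with $\Omega=\beta^{\rm area}$ [4]. For the Haar measure the weights were found by Kazakov, by O'Brien and Zuber and by Kostov [5], and were put in general form by Kostov in [1]. There the plaquettes are joined by *link-vertices*. These are polygons with $2n$ sides, all lying on one link, and weight

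$$f_n=(-1)^{n-1}\frac{(2n-2)!}{n!\,(n-1)!}.\tag{1.2}$$

The sum runs over *irreducible* surfaces, which do not fall apart when cut along a link. Rigorous results of this type are due to Chatterjee [6], to Cao, Park and Sheffield [7] at finite $N$, and to Borga, Cao and Shogren-Knaak [8], who proved the planar formula for the Wilson action.

These sums contain folded surfaces, on which a plaquette is glued to its own reversed copy. Even the area law for a simple loop in the plane then comes from an infinite alternating series. It is asserted in [1] that the folded surfaces add up to zero. Two-dimensional examples are given there, and the proof is left open. For $D=2$, $N=\infty$ and the Wilson action it is now known that only finitely many plaquette contents survive [9,10]. The authors of [9] single out $D>2$ and finite $N$ as the cases in which the cancellations remain to be understood.

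In this paper we remove the folds for all $D$ and $N$ and compute what they leave behind. We obtain an exact sum over fold-free surfaces, eq. (4.2), and its topological expansion, eq. (4.7). Neither needs link-vertices or an irreducibility condition. The site weights are integers which do not depend on the dimension or on the couplings.

The idea that traceless tensors forbid certain gluings is due to Magee [11], who used it for representations of surface groups; see also Dahlqvist [12]. Twist points and tubes between opposite sheets appear in the two-dimensional string of Gross and Taylor [13]. The closest work in higher dimension is that of Lemoine [14], who gives an exact surface expansion for any central action. It is a sum over representations on the plaquettes, and each surface carries an $N$-dependent coefficient and a defect in the exponent of $N$. What we add is the transfer of all the group theory to the sites. For single-trace actions this eliminates the sum over representations and gives a sum over connected surfaces whose only dependence on $N$ is through the Euler characteristic.

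The paper is organized as follows. In sect. 2 we explain the mechanism on a single matrix. In sect. 3 we introduce auxiliary matrices at the sites of the lattice. In sect. 4 we derive the sum over surfaces and evaluate its weights. Sect. 5 treats $D=2$. Sect. 6 contains the counterexample in $D\ge3$ and the solvable model. The convergence estimate is proved in Appendix A.

## 2. The one-plaquette model

Let $Q(U)$ be a smooth class function on $U(N)$. The group acts on tensors with $n$ upper and $m$ lower indices by $R(U)=U^{\otimes n}\otimes (U^*)^{\otimes m}$, where the star denotes complex conjugation. A tensor is *traceless* if every contraction of an upper with a lower index vanishes. Let $P_{n,m}$ be the orthogonal projector on the traceless tensors. It commutes with $R(U)$ and with the permutations in $S_n\times S_m$.

We use two theorems of Koike [15]. Let $[\lambda,\mu]$ be the irreducible representation with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$, where the partitions $\lambda,\mu$ together have at most $N$ rows.

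First, the traceless tensors contain each $[\lambda,\mu]$ with $|\lambda|=n$, $|\mu|=m$ once, tensored with the representation $\lambda\otimes\mu$ of $S_n\times S_m$, and nothing else. Thus

$$T_{\alpha\bar\alpha}(U)\equiv{\rm Tr}\big[(\alpha\otimes\bar\alpha)P_{n,m}R(U)\big]=\sum_{\lambda,\mu}\chi^\lambda(\alpha)\chi^\mu(\bar\alpha)\chi_{[\lambda,\mu]}(U).$$

By orthogonality of characters the Fourier series of $Q$ becomes

$$Q(U)=\sum_{n,m\ge0}\frac1{n!\,m!}\sum_{\alpha\in S_n,\ \bar\alpha\in S_m}b(\alpha,\bar\alpha)\,T_{\alpha\bar\alpha}(U),\qquad b(\alpha,\bar\alpha)=\int dU\,Q(U)\,T_{\alpha\bar\alpha}(U^\dagger).\tag{2.1}$$

The sum over $(n,m)$ converges absolutely and uniformly.

Second, in terms of skew Schur functions,

$$\chi_{[\lambda,\mu]}(U)=\sum_\zeta(-1)^{|\zeta|}s_{\lambda/\zeta}(U)\,s_{\mu/\zeta'}(U^\dagger).$$

Multiply this by $s_\lambda s_\mu$, with power sums $u_k$ and $\bar u_k$ respectively, and apply the Cauchy identities. Up to terms with $n+m>N$ the result is

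$$\sum_{n,m}\frac1{n!\,m!}\sum_{\alpha,\bar\alpha}u_\alpha\bar u_{\bar\alpha}T_{\alpha\bar\alpha}(U)=\exp\sum_{k\ge1}\frac{u_k\,{\rm tr}\,U^k+\bar u_k\,{\rm tr}\,U^{-k}-u_k\bar u_k}{k},\tag{2.2}$$

where $u_\alpha$ is the product of the $u_k$ over the cycle lengths of $\alpha$. So $T_{\alpha\bar\alpha}$ is a normal ordered product of traces. A $k$-cycle of $\alpha$ gives ${\rm tr}\,U^k$ and a $k$-cycle of $\bar\alpha$ gives ${\rm tr}\,U^{-k}$. Alternatively, two such cycles are paired and give $-k$.

In particular, consider the single-trace action

$$Q(U)=\exp N\sum_{k\ge1}\frac1k\big(\beta_k\,{\rm tr}\,U^k+\bar\beta_k\,{\rm tr}\,U^{-k}\big).\tag{2.3}$$

Count $\beta_k$ and $\bar\beta_k$ as being of order $k$. Then, up to order $N$,

$$b(\alpha,\bar\alpha)=e^{N^2\sum_k\beta_k\bar\beta_k/k}\,(N\beta)_\alpha\,(N\bar\beta)_{\bar\alpha}.\tag{2.4}$$

The Wilson action has $\beta_1=\bar\beta_1=\beta$ and no other couplings.

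It is convenient to regard the projector as an average over two $N\times N$ matrices $X$ and $\bar X$. We define a linear functional on polynomials in their entries by

$$\big\langle X^{\otimes n}\otimes(\bar X^T)^{\otimes m}\big\rangle=P_{n,m}.\tag{2.5}$$

This is consistent because $P_{n,m}$ commutes with permutations. The functional is not positive. It has the following properties.

(i) It is invariant under simultaneous conjugation of $X$ and $\bar X$.

(ii) $X\bar X=\bar XX=0$ in any average. Indeed, such a product contracts an upper with a lower index on one side of the projector.

(iii) In an average without $\bar X$ one may put $X=1$, and vice versa.

(iv) For $n+m\le N$, in the average of a product of traces ${\rm tr}\,X^k$ and ${\rm tr}\,\bar X^l$, each trace either gives $N$ or is paired with a trace of the other matrix. Only equal powers $k$ are paired, and the pair gives $-k$. This is (2.2) at $U=1$.

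Take two independent pairs $(X,\bar X)$ and $(X',\bar X')$. For unitary $A$ and $B$ we have $R(A)P\,R(B)P=P\,R(AB)$, and therefore

$$T_{\alpha\bar\alpha}(AB)=\Big\langle\prod_{k\text{-cycles of }\alpha}{\rm tr}\,(AXBX')^k\prod_{l\text{-cycles of }\bar\alpha}{\rm tr}\,(\bar X'B^\dagger\bar XA^\dagger)^l\Big\rangle.\tag{2.6}$$

## 3. The U(N) gauge theory

Let $\Lambda$ be a finite complex of sites, links and plaquettes in $\mathbb Z^D$. A site is even or odd according to the sum of its coordinates, and every link $\ell$ is oriented from its even to its odd end. We write $p$ and $\bar p$ for the two orientations of a plaquette. Each unoriented plaquette has its own smooth central weight $Q_p$, and

$$Z\,\Big\langle\prod_{i=1}^h{\rm tr}\,U(C_i)\Big\rangle=\int\prod_\ell dU_\ell\prod_pQ_p(U_p)\prod_{i=1}^h{\rm tr}\,U(C_i).\tag{3.1}$$

### 3.1. Matrices at the odd sites

With this orientation $U_p=U_1U_2^\dagger U_3U_4^\dagger$. Expand each weight by (2.1) and apply (2.6) with $A=U_4^\dagger U_1$ and $B=U_2^\dagger U_3$. The integrand becomes a sum of products of traces of powers of

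$$U_1XU_2^\dagger U_3X'U_4^\dagger\qquad\text{and}\qquad U_4\bar X'U_3^\dagger U_2\bar XU_1^\dagger .$$

Thus every oriented corner $c=(\ell,\ell')$ of a plaquette at an odd site carries a matrix $X_c$, inserted between $U_\ell$ and $U_{\ell'}^\dagger$. The opposite corner $\bar c=(\ell',\ell)$ carries $X_{\bar c}=\bar X_c$. Different unoriented corners are independent. Nothing is inserted in the contours $C_i$.

### 3.2. Matrices at the even sites

A link integral vanishes unless $U$ and $U^\dagger$ occur equally often. In that case, for every $N$ [16],

$$\int dU\prod_{a=1}^nU_{i_aj_a}U^\dagger_{j'_ai'_a}=\sum_{\sigma,\tau\in S_n}{\rm Wg}(\tau^{-1}\sigma)\prod_a\delta_{i_a,i'_{\sigma(a)}}\delta_{j_a,j'_{\tau(a)}}.$$

The Weingarten function ${\rm Wg}$ is a class function. For $N\ge n$ it is the convolution inverse of $N^{\#\pi}$, where $\#\pi$ is the number of cycles of $\pi$. Define a matrix $Y$ by

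$$\Big\langle\prod_{a=1}^nY_{i_ak_a}\Big\rangle=N^n\sum_{\pi\in S_n}{\rm Wg}(\pi)\prod_a\delta_{i_a,k_{\pi(a)}}.\tag{3.2}$$

Putting $\sigma=\tau\pi$, we can write the link integral as

$$N^{-n}\sum_\tau\Big\langle\prod_aY_{i_a,i'_{\tau(a)}}\Big\rangle\prod_a\delta_{j_a,j'_{\tau(a)}}.\tag{3.3}$$

This is Wick's rule for a Gaussian complex matrix, with one factor $Y$ at the even end of each contraction. Every link has its own independent $Y_\ell$. By the inversion property, in averages of products of traces of total degree at most $N$ one may put

$${\rm tr}\,Y=N,\qquad{\rm tr}\,Y^k=0\quad(k\ge2).\tag{3.4}$$

## 4. Lattice strings without folds

### 4.1. The exact sum over surfaces

Following [1], a *$k$-plaquette* over $p$ is a polygon with $4k$ sides that runs $k$ times around $p$. Each contour $C_i$ is represented by an *outer polygon* whose sides run along it.

*Definition:* A *surface* is obtained from the outer polygons and finitely many multiplaquettes by gluing all sides in pairs. Two glued sides cover the same link in opposite directions and form an edge. The surface need not be connected. A *fold* is an edge whose sides belong to multiplaquettes over $p$ and $\bar p$.

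To each vertex $v$ we assign a cyclic word $w_v$, read around $v$ in the sense given by the orientation. Over an even site the letters are the $Y_\ell$ of the successive edges. Over an odd site they are the $X_c$ of the successive corners, omitting those of outer polygons. The weight of a lattice site $x$ is

$$\Omega_x(S)=\Big\langle\prod_{v\text{ over }x}{\rm tr}\,w_v\Big\rangle.\tag{4.1}$$

Now insert (3.3) in (3.1). The permutations $\alpha,\bar\alpha$ specify the multiplaquettes, and the permutations $\tau$ glue them into a surface. Each edge gives $1/N$. The indices close into one trace for each vertex, and the averages over $X$ and $Y$ factorize over the sites.

The group $\prod_p S_{n_p}\times S_{m_p}$ acts on these data by renumbering the sheets. Its orbits are the surfaces. Its stabilizers are the automorphisms, which fix the outer polygons and commute with the map to the lattice. Hence the factorials in (2.1) reduce to $1/|{\rm Aut}\,S|$.

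Finally, suppose that $S$ has a fold. At the odd end of that edge the word contains two neighbouring letters $X_cX_{\bar c}$, so the surface has weight zero by (ii). We conclude that *for every $D$, every $N$ and all smooth central weights*,

$$Z\,\Big\langle\prod_i{\rm tr}\,U(C_i)\Big\rangle=\sum_{S\text{ without folds}}\frac{N^{-E(S)}}{|{\rm Aut}\,S|}\prod_pb_p(S)\prod_x\Omega_x(S).\tag{4.2}$$

Here $E$ is the number of edges, and $b_p(S)$ is the coefficient (2.1) for the multiplaquettes over $p$ and $\bar p$. For given numbers of sheets $(n_p,m_p)$ the sum is finite. The remaining sum over these numbers converges absolutely.

### 4.2. Evaluation of the site weights

Fix a site and number its letters $1,\dots,n$, with $n\le N$. Let $\gamma$ be the permutation whose cycles are the words. The *colour* of a letter is its link, or its unoriented corner. All permutations below, other than $\gamma$, preserve colours.

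By invariance and Schur–Weyl duality, the average of the tensor product of the letters is a combination $\sum_\pi\kappa(\pi)\pi$, and

$$\Omega_x=\sum_\pi\kappa(\pi)N^{\#(\gamma^{-1}\pi)}.$$

Let $m(\rho)$ be the average of the product of traces read along the cycles of $\rho$. The same formula with $\rho$ in place of $\gamma$ gives $m(\rho)$. Inverting it colour by colour we find $\kappa(\pi)=\sum_\rho m(\rho)\,{\rm Wg}(\rho^{-1}\pi)$.

A sequence of transpositions $t_i=(a_i\,b_i)$ with $a_i<b_i$ is *monotone* if $b_1\le b_2\le\cdots$. By [17], ${\rm Wg}(\theta)$ is the sum of $(-1)^kN^{-n-k}$ over the monotone factorizations $\theta=t_1\cdots t_k$. Therefore

$$\Omega_x=\sum_{\rho}\ \sum_{t_1,\dots,t_k\text{ monotone}}(-1)^k\,m(\rho)\,N^{\#(\gamma^{-1}\rho t_1\cdots t_k)-n-k}.\tag{4.3}$$

The numbers $m(\rho)$ are known from (3.4), (ii) and (iv). This turns (4.3) into a sum over *diagrams*, each consisting of the following data.

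a) A permutation $\rho$. At an even site it is the identity. At an odd site each of its cycles consists of copies of a single matrix $X_c$.

b) At an odd site, a set of *tubes*. These are disjoint pairs of cycles of $\rho$ of equal length, one made of $X_c$ and the other of $X_{\bar c}$.

c) A monotone sequence $t_1,\dots,t_k$.

The coefficient of a diagram is $(-1)^k\prod_{\rm tubes}(-{\rm length})$.

Consider the $n$-sheeted covering of the sphere with monodromies $\gamma^{-1},\rho,t_1,\dots,t_k$ and the inverse of their product. For each tube, attach a handle between the two corresponding points. By the Riemann–Hurwitz formula this closed surface has Euler characteristic

$$\chi=\#\gamma+\#\rho+\#(\gamma^{-1}\rho t_1\cdots t_k)-n-k-2\,\#\{\text{tubes}\}.\tag{4.4}$$

Comparing with (4.3), we see that the diagram carries the power $N^{\chi-\#\gamma}$.

A monotone sequence is determined by its restrictions to the connected components of this surface, and these can be chosen freely. The sum therefore factorizes over the components. Let $\omega_g(w_1,\dots,w_r)$ be the sum of the coefficients of the connected diagrams of genus $g$ on $r$ words. It is an integer, since (4.4) bounds $k$. Then

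$$\Omega_x=\sum_{\text{partitions}}\ \prod_{\text{blocks}}\ \sum_{g\ge0}N^{2-2g-r}\,\omega_g(w_1,\dots,w_r),\tag{4.5}$$

where the vertices over $x$ are partitioned into blocks and $r$ is the size of a block. The $\omega_g$ are thus the coefficients of the cumulants of the traces, and they do not depend on the numbering. An empty word forms a block by itself, with $g=0$ and weight 1.

### 4.3. The 1/N expansion

We call a block of vertices, together with its genus $g$, a *node*. A *nodal surface* is a surface without folds whose vertices are grouped into nodes. Geometrically, one removes small discs around the $r$ vertices of a node and inserts a surface with $r$ holes and $g$ handles, all of which is mapped to one site. A node with $r=1$ and $g=0$ is an ordinary vertex.

A connected nodal surface with $F$ multiplaquettes and $h$ outer polygons has a genus $G$ given by

$$2-2G-h=F-E+\sum_{\rm nodes}(2-2g-r).\tag{4.6}$$

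Take now the action (2.3), with a coupling $\beta_k(p)$ for each oriented plaquette. Substitute (2.4) and (4.5) in (4.2). Apart from the constant in (2.4), the weight is multiplicative over connected nodal surfaces. The power of $N$ is the right side of (4.6). Passing to connected correlators we obtain *the topological expansion*

$$\Big\langle\prod_{i=1}^h{\rm tr}\,U(C_i)\Big\rangle_{\rm conn}=\sum_{\substack{S\text{ connected}\\ \text{nodal}}}\frac{N^{2-2G-h}}{|{\rm Aut}\,S|}\prod_{\text{multiplaquettes}}\beta_k(p)\prod_{\rm nodes}\omega_g .\tag{4.7}$$

For $h=0$ the left side stands for $\log Z-N^2\sum_{\{p,\bar p\}}\sum_k\beta_k(p)\beta_k(\bar p)/k$.

The precise meaning of (4.7) is the following. For large $N$ the coefficient of each monomial in the couplings is a rational function of $N$, and the right side is its expansion at $N=\infty$. For a given monomial and genus there are finitely many terms. At $G=0$ the components have genus zero and are joined by the nodes into a tree.

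### 4.4. The planar weights

*a) One vertex.* Let $r=1$ and $g=0$. There are no tubes, since the covering is already connected. By (4.4), $\pi=\rho t_1\cdots t_k$ is a non-crossing partition of the word, $\rho$ refines it, and $k$ is minimal.

The signed number of minimal monotone factorizations of $\rho^{-1}\pi$ is the Möbius function of the lattice of non-crossing partitions [17,18]. The sum over $\rho$ therefore produces free cumulants, and the sum over $\pi$ is the moment formula for free variables [18]. Hence $\omega_0(w)=\varphi(w)$, where $\varphi$ is the normalized trace for which different colours are free and

$$Y^2=0,\quad\varphi(Y)=1;\qquad X_c^2=X_c,\quad X_cX_{\bar c}=0,\quad\varphi(X_c)=1.\tag{4.8}$$

The free cumulants of $Y$ are the numbers (1.2). At an even site, then,

$$\varphi(w)=\sum_{\pi}\ \prod_{B\in\pi}f_{|B|},\tag{4.9}$$

where $\pi$ runs over the non-crossing partitions whose blocks each lie over one link. For instance, $\varphi\big((Y_1\cdots Y_d)^2\big)=1-d$, because any two pairs of equal letters cross.

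*b) Erasing letters.* Since $\langle Y\rangle=\langle X\rangle=1$, a colour that occurs only once at a node can be erased. By (iii), so can all the $X_c$ if $X_{\bar c}$ is absent. An embedded vertex therefore has weight 1. An odd node without opposite corners has weight 1 if it is an ordinary vertex, and 0 otherwise.

*c) Two embedded vertices.* Let $H$ be the set of their common links (even site) or of their pairs of opposite corners (odd site). With $s$ the exchange of the two factors,

$$\langle Y\otimes Y\rangle=\frac{1-s/N}{1-N^{-2}},\qquad\langle X\otimes\bar X\rangle=1-\frac sN .$$

Choosing the term $s$ on a non-empty set $J\subset H$ gives $(-N)^{-|J|}$ times at most $|J|$ index loops. The maximum is reached when the two words contain $J$ in opposite cyclic orders.

Suppose that $H$ is non-empty and occurs in opposite orders. Then these terms sum to $-1$. At an even site the denominators contribute a further $|H|$. Thus

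$$\omega_0(w_1,w_2)=|H|-1\quad\text{(even site)},\qquad\omega_0(w_1,w_2)=-1\quad\text{(odd site)}.\tag{4.10}$$

### 4.5. Convergence

For the Wilson action all faces are squares. We prove in Appendix A that the terms of (4.7) with one contour $C$, genus $G$ and area $A$ satisfy

$$\sum_S\frac1{|{\rm Aut}\,S|}\prod_{\rm nodes}|\omega_g|\le K_G\,(A+|C|)^{3G}\,(K\sqrt D)^{A+|C|}.\tag{4.11}$$

Here $K$ is an absolute constant and $K_G$ depends only on $G$. *At every genus the sum over surfaces converges absolutely for $|\beta|<1/(K\sqrt D)$, uniformly in the volume.* This bounds the surfaces one by one. The convergence statement of [8] concerns planar surfaces grouped by plaquette content.

For small real $\beta$ the planar sum is the actual large $N$ limit. It is proved in [8] that for $|\beta|\le\beta_0(D)$ this limit exists along any sequence of volumes increasing to $\mathbb Z^D$. It equals a convergent series whose terms satisfy the planar loop equation for each plaquette content. Our coefficients satisfy the same equation, because they are limits of the finite $N$ coefficients and (4.7) implies factorization. The equation determines the coefficients by induction on area and length, so the two series agree.

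## 5. Two dimensions

### 5.1. The sum is finite

Let $M_p$ be the total number of sheets over $p$ and $\bar p$, and let $p'$ be an adjacent plaquette. On their common link, a side of a sheet over $p$ must be glued to a sheet over $p'$ or to an outer polygon. Hence

$$|M_p-M_{p'}|\le\text{number of passages of the contours through that link}.\tag{5.1}$$

Since $M_p=0$ far away, there are no closed surfaces without folds, and only finitely many surfaces span given contours. If $\int Q_p\,dU=1$, then $Z=1$ and (4.2) is a finite sum, for every $N$ and at any coupling.

Suppose now that the $Q_p$ are probability densities under which $N^{-1}{\rm tr}\,U_p^{-k}$ converges in probability as $N\to\infty$, for both orientations. Call the limit $\beta_k(p)$. This covers the heat kernel action and both phases of the Wilson action [19].

By (2.1) and (2.2), $b_p$ is to leading order the product of the $N\beta_k$. A surface spanning one contour is connected and has no automorphisms. By (4.5) it contributes to $N^{-1}\langle{\rm tr}\,U(C)\rangle$ at order $N^{-2G}$, where $G$ is its genus. Therefore

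$$W(C)=\sum_{\text{discs without folds}}\ \prod_{\text{multiplaquettes}}\beta_k(p)\prod_{v}\varphi(w_v).\tag{5.2}$$

### 5.2. Comparison with the irreducible surfaces

In the plane, the sheets around a vertex cannot reverse their sense of rotation without a fold or a corner of the outer polygon. Opposite corners can therefore meet only at a vertex which the outer polygon visits at least twice.

At any other vertex the odd weight is 1, and the even weight is (4.9). A block of $n$ edges in (4.9) is a link-vertex of order $n$ whose branch point has been pushed to the even end of the link. Restoring it creates no fold, because the vertex has no opposite corners.

Conversely, take a planar surface of [1] on which no half-edge is folded, and push all its link branch points to the even ends. The result has no folds, so it is connected. Its Euler characteristic has not decreased, so it is a disc, and the blocks are non-crossing.

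Irreducibility is automatic for these surfaces. A piece split off along one link would have a fold along its highest or its lowest horizontal links.

Thus *(5.2) is Kostov's sum over non-folding surfaces, with a modified weight at the vertices where opposite corners meet.* If no disc has such a vertex, the non-folding surfaces of [1] give $W(C)$ exactly.

### 5.3. Examples

We take uniform real couplings.

*a) A simple loop traversed twice.* Let it enclose $a$ plaquettes. By (5.1) the discs are the double coverings with one branch point. The branch point has weight $\beta_2/\beta_1^2$ in a plaquette and weight 1 at an odd site. At an even site its weight is $1-d$, where $d$ is the number of links of the closed region at that site. Each link has one even end, so the sites together give the number of sites minus the number of links, which is $1-a$. Hence

$$W=\beta_1^{2a}\,\big(1-a+a\beta_2/\beta_1^2\big).$$

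For the strongly coupled Wilson action this is $(1-a)\beta^{2a}$, as in [9]. For the heat kernel with plaquette area $\epsilon$ we have $\beta_1=e^{-\epsilon/2}$ and $\beta_2=(1-\epsilon)e^{-\epsilon}$, and we recover $(1-a\epsilon)e^{-a\epsilon}$.

*b) The commutator.* Let $C=pq\bar p\bar q$, where $p$ and $q$ have exactly one site in common. There are three discs. Two of them cover only one of the plaquettes, once in each orientation, and have weight $\beta_1^2$.

The third covers both. At the common site its word is $a_1b_1a_2b_2$. For either parity, the $a$'s are free from the $b$'s, each has trace 1, and $\varphi(a_1a_2)=\varphi(b_1b_2)=0$. Freeness gives $\varphi(a_1b_1a_2b_2)=0+0-1$, so

$$W=2\beta_1^2-\beta_1^4 .$$

With weight 1 at that site the last sign would be wrong, so the modification in sect. 5.2 is needed. In [1] this sign comes from branch points on the border of the overlap. In our terminology those surfaces are folded along the contour.

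## 6. More than two dimensions

### 6.1. The folds do not cancel

Let $D\ge3$ and give each oriented plaquette its own Wilson coupling. Let $C$ be a rectangle containing a $1\times2$ domino in its interior. Erect a $1\times2\times1$ box on the domino, oriented so that its bottom is opposite to the flat disc spanning $C$. We compute the coefficient in $W(C)$ of the product of the couplings of the flat disc and the ten faces of the box.

Each of the seven links of the domino carries four sides, and one of the two possible gluings is a fold. Every other link carries at most two sides. So there is a single surface without folds, the disjoint union of the disc and the box.

In (4.7) its two components must be joined by one node, at one of the six sites of the domino. Three of these sites are even, and their sets $H$ contain seven links in all. By (4.10) the coefficient is

$$(7-3)-3=1.\tag{6.1}$$

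The character expansion confirms this. The two plaquettes of the domino carry the adjoint representation, which gives $N^4/(N^2-1)$. Subtracting the disconnected term $N^2$ leaves $N^2/(N^2-1)$.

In the representation of [1,8] the surfaces are connected. With this plaquette content, a surface on which no half-edge is folded has the gluing just described and is disconnected. All contributing surfaces are therefore folded, and their sum is 1.

*For $D\ge3$ the folded surfaces do not cancel as an identity in the plaquette couplings. No choice of weights for connected surfaces without folds can reproduce the planar theory. Nodes with $r\ge2$ are unavoidable.*

The cancellation also fails if one forbids only edges that are folded along their whole length. The allowed planar irreducible surfaces then have a slit made of $j\ge2$ half-links at one site, with weight $f_2^{\,j}=(-1)^j$. (Slits at two sites would produce a handle, and $j=1$ is reducible.) A site with $d$ links of the domino contributes $\sum_{j\ge2}\binom dj(-1)^j=d-1$. The total is $14-6=8$ instead of 1.

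### 6.2. A solvable model in four dimensions

Keep the Wilson coupling $\beta$ only in the planes $13,14,23,24$. For the planar statements below, any set of planes in any dimension will do, provided that no three of them form a cube corner.

Around a vertex not on the outer polygon, the successive edges form a closed walk on the links at a site. It does not backtrack, since there are no folds, and it cannot have length three. So every such vertex has degree at least four. A closed component then has

$$\chi=\sum_v\big(1-\tfrac14\deg v\big)\le0 .\tag{6.2}$$

There are no spheres, and hence no nodes with $r\ge2$ at $G=0$. The planar free energy is $N^2\beta^2$ per plaquette, and (5.2) remains valid for the planar strong coupling series.

That series terminates, by the standard argument for non-positively curved disc diagrams [20]. A *strip* is a maximal chain of squares crossed through opposite sides. The edges it crosses are parallel, and this defines its direction. Crossing strips have different directions, so no strip crosses itself.

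Suppose that a strip were closed, or that two strips crossed twice. A smallest region cut out by their midlines, away from the outer polygon, would be a disc with $j=0$ or $j=2$ convex corners. Euler's formula would give $\sum(4-\deg v)=4-j>0$ for the vertices inside it, which is impossible.

So there are $|C|/2$ strips, all ending on the outer polygon, and any two cross at most once. No three cross pairwise, since their directions would form a cube corner. Each square is one crossing. A graph on $n$ vertices without triangles has at most $n^2/4$ edges, and therefore

$$W(C)\ \text{is a polynomial in }\beta\text{ of degree at most }|C|^2/16 .\tag{6.3}$$

For an $L_1\times L_2$ rectangle in one of the four planes, all strips have the two directions of that plane. The discs stay in the plane and $W=\beta^{L_1L_2}$. The planar string tension at strong coupling is $-\log\beta$, without corrections.

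The next order of the free energy can also be summed. Let $\Lambda=\Gamma_1\times\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are the graphs of finite boxes in the planes $12$ and $34$. By (4.6) and (6.2), a closed nodal surface with $G=1$ is a single torus whose vertices are ordinary and of degree four. These vertices are embedded and have weight 1.

The universal cover of the torus is $\mathbb Z^2$. It is mapped to $\Lambda$ by a pair of periodic non-backtracking walks. The torus is thus specified by two oriented primitive non-backtracking cycles $\gamma_i\subset\Gamma_i$ and a sublattice of $|\gamma_1|\mathbb Z\times|\gamma_2|\mathbb Z$, of some index $k$.

Its area is $k|\gamma_1||\gamma_2|$. Its automorphisms are the $k$ translations, since a non-backtracking walk has no reflection symmetry. Reversing both cycles gives the same oriented torus. The number of sublattices of index $k$ is the sum of the divisors of $k$. The term of order $N^0$ in $\log Z$ is therefore

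$$F_1=-\frac12\sum_{\gamma_1,\gamma_2}\ \sum_{m\ge1}\log\Big(1-\beta^{\,m|\gamma_1||\gamma_2|}\Big).\tag{6.4}$$

If the two graphs are replaced by even cycles, this is the logarithm of the $\eta$-function product known for the two-dimensional torus [1,13]. In general $e^{F_1}$ is a product of square roots of Ihara zeta functions of $\Gamma_1$. Products of this kind also occur in the Kazakov–Migdal model on a graph [21].

## 7. Discussion

The $U(N)$ lattice gauge theory has been written as a string without folds, in any dimension and to all orders in $1/N$. The unitarity of the links is expressed by the relation $Y^2=0$ at the even sites. The absence of folds is expressed by $X\bar X=0$ at the odd sites. Exchanging the two sublattices gives an equivalent sum.

Compared with [1], the link-vertices and the non-local irreducibility condition have disappeared, and in exchange we have the nodes. In two dimensions, and in the model of sect. 6.2, they drop out of the planar limit. On the full lattice with $D\ge3$, eq. (6.1) shows that some such term has to be present.

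Several questions remain. The weights still have both signs, as the examples of sect. 5.3 show. The bound (4.11) controls each genus separately and says nothing about the sum over genera. Finally, (4.2) holds at every coupling, but for $D\ge3$ we have extracted its large $N$ limit only at strong coupling. The weak coupling phase, for which [1] proposes surfaces with windows, is not reached by this expansion.

## Appendix A. Proof of the bound (4.11)

Put $L=A+|C|$. A surface has $E=2A+|C|/2$ edges and $E+2A\le4L$ letters.

Number the squares $1,\dots,A$, and order the letters by a fixed rule in terms of these numbers. Expand every $\omega_g$ into diagrams. Count a tube of length $k$ as $k$ tubes of weight $-1$, distinguished by which letter of the second cycle faces the smallest letter of the first. All coefficients are now $\pm1$. The left side of (4.11) is at most $1/A!$ times the number of the resulting numbered configurations.

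*A.1. The abstract surface.* For each diagram, draw on the base sphere a bouquet of loops around the branch points $\gamma^{-1},\rho,t_1,\dots,t_k$, and lift it to the covering. Erase the lifts of the $t_i$ loops that are closed, and draw one edge through each tube. This gives a graph with one vertex for each letter, all of whose faces are discs.

Insert these graphs at the nodes, identifying the cycles of $\gamma$ with small circles around the vertices of the surface. Vertices with empty words are left as they are. Together with the edges of the surface we obtain a connected map of genus $G$, rooted at the first side of the outer polygon.

By (4.4), a diagram of genus $g$ on $n$ letters has $k\le2n+2g$. The map therefore has at most $K_1L+4G$ edges, where $K_1$ is an absolute constant. Mark each edge with its type and orientation, which takes a bounded number of values.

The marked map, the numbering of the squares and the map to the lattice determine the configuration. Only the order of the transpositions needs comment. They are sorted by their larger letter. Those with the same larger letter are sorted by the order in which they leave that vertex.

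The number of rooted maps of genus $G$ with $m$ edges is asymptotic to a constant times $m^{5(G-1)/2}12^m$ [22]. The $A!$ numberings cancel the factor $1/A!$. The abstract configurations thus contribute at most $K_GL^{3G}K_2^L$, with $K_2$ an absolute constant.

*A.2. The map to the lattice.* Opposite sides of a square are parallel, and a node lies over one site. The map is therefore determined by the position of the root and by one unit vector for each strip, as defined in sect. 6.2. An edge joining two sides of the outer polygon counts as a strip with no squares.

There are $|C|/2$ open strips. The border of a closed strip is a closed walk in $\mathbb Z^D$. This walk does not backtrack, because the surface has no folds, so the strip has at least four squares. Each square lies on two strips, so there are at most $A/2$ closed strips.

The number of maps is at most $(2D)^{L/2}$. Multiplying the two bounds gives (4.11).
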